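# The Schatten criterion for spherical multi-shifts from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chavan and Yakubovich determined when the cross-commutators of a spherical multi-shift lie in a Schatten class $\mathcal S_p$, $p\ge1$. Their proof uses two-sided estimates of lattice sums. We give a short algebraic proof that needs no such estimates and works for every operator ideal. We also give short proofs of the other principal results of their paper: the cut-off at $p=m$, the classification of spherical multi-shifts, and the description of their spectra. The last proof also answers their question about the essential spectrum.

## 1. Results and earlier work

A commuting tuple $T=(T_1,\dots,T_m)$ of bounded operators on an infinite-dimensional Hilbert space is *spherical* if it is unitarily equivalent to $UT=(\sum_l u_{jl}T_l)_{j=1}^m$ for every unitary matrix $U=(u_{jl})$.

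Let $H^2(\beta)$ be the Hilbert space of formal power series in $z_1,\dots,z_m$ in which the monomials form an orthogonal basis, with $\|z^\alpha\|=\beta_\alpha>0$. A *multi-shift* is a bounded tuple $T_j=M_{z_j}$ on such a space. Equivalently, it is a commuting weighted shift with positive weights: identify $z^\alpha$ with $T^\alpha e_0$.

Let $H_k$ be the space of homogeneous polynomials of degree $k$, and let $\nu_k=\dim H_k=\binom{k+m-1}{k}$. The spherical multi-shifts are those for which

$$
\|z^\alpha\|^2=b_k^2\,\frac{\alpha!}{k!\,\nu_k},\qquad k=|\alpha|, \tag{1}
$$

for some positive sequence $(b_k)$; see Theorem 3. This sequence is called $\tilde\beta_k$ in [CY]. Put $\delta_k=b_{k+1}/b_k$ and $\delta_{-1}=0$. Boundedness of $T$ means that $\sup_k\delta_k<\infty$. We write $\operatorname{diag}(x_k)$ for the operator that acts on each $H_k$ as the scalar $x_k$.

### The main theorem

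**Theorem 1.** *Let $T$ be a spherical multi-shift on $H$, with $m\ge2$. Let $\mathcal J$ be any two-sided ideal of $B(H)$. The following are equivalent.*

- (a) *$[T_1^*,T_1]\in\mathcal J$.*
- (b) *$[T_j^*,T_l]\in\mathcal J$ for all $j,l$.*
- (c) *Both $A=\operatorname{diag}\big(\delta_k^2/(k+m)\big)$ and $D=\operatorname{diag}(\delta_k^2-\delta_{k-1}^2)$ belong to $\mathcal J$.*

*For $\mathcal J=\mathcal S_p$ with $0<p<\infty$, condition* (c) *says that*

$$
\sum_{k\ge1}\delta_k^{2p}\,k^{m-p-1}+\sum_{k\ge1}|\delta_k^2-\delta_{k-1}^2|^p\,k^{m-1}<\infty. \tag{2}
$$

*For the compact operators ($p=\infty$), it says that $\delta_k^2-\delta_{k-1}^2\to0$.*

**Corollary 2 (cut-off).** *If these commutators lie in $\mathcal S_p$ for some $p\le m$, then every $T_j$ is compact.*

For $\mathcal S_p$ with $p\ge1$, these are Theorem 4.2 and Corollary 4.5 of Chavan and Yakubovich [CY]. The compact case of Theorem 1 is due to Guo, Hu and Xu [GHX, Corollary 4.4].

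The proof in [CY] is the only proof of the Schatten criterion that I know. It computes the matrix entries of the commutators and then estimates two sums from both sides (Lemmas 4.3 and 4.4 there):

$$
\sum_{|\alpha|=k}(\alpha_j\alpha_l)^{p/2}
\qquad\text{and}\qquad
\sum_{|\alpha|=k}|s\alpha_j-1|^p .
$$

The second estimate must be uniform in $s$, and it needs a case analysis to control cancellation. A further two-sided inequality then leads to (2).

**The new step** is to solve for $A$ and $D$ algebraically in terms of the commutators. This removes all three estimates. It also gives the theorem for arbitrary ideals, including $\mathcal S_p$ with $p<1$ and the weak Schatten classes.

### The classification and the spectra

In the next two theorems $m\ge1$.

**Theorem 3** ([CY, Theorems 2.1 and 2.5]).

- (a) *A spherical tuple is unitarily equivalent to a multi-shift if and only if $\bigcap_j\ker T_j^*$ is spanned by a single cyclic vector.*
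- (b) *A multi-shift is spherical if and only if its norm has the form* (1). *Equivalently, $\|f\|^2=\sum_k b_k^2\|f_k\|_{L^2}^2$, where $f_k$ is the component of $f$ in $H_k$ and $L^2$ refers to normalized surface measure on the unit sphere. The weights of $T_j$ are then $\delta_{|\alpha|}\sqrt{(\alpha_j+1)/(|\alpha|+m)}$.*

The proof in [CY], like its extension in [GKP], uses the decomposition of the polynomials into inequivalent irreducible representations. Here the multinomial theorem suffices. A similar coefficient comparison is familiar for unitarily invariant kernels, and I claim no novelty for that device.

For a spherical multi-shift define

$$
\rho=\lim_{n\to\infty}\inf_k\Big(\frac{b_{k+n}}{b_k}\Big)^{1/n},\qquad
r=\liminf_{n\to\infty}b_n^{1/n},\qquad
R=\lim_{n\to\infty}\sup_k\Big(\frac{b_{k+n}}{b_k}\Big)^{1/n}.
$$

The limits exist by Fekete's lemma, and taking $k=0$ gives $\rho\le r\le R$.

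**Theorem 4.** *Let $T$ be a spherical multi-shift on $H$.*

- (a) *The Taylor spectrum $\sigma(T)$ is $\{|\lambda|\le R\}$.*
- (b) *The largest open ball about $0$ on which all series in $H$ converge has radius $r$.*
- (c) *The point spectrum of $T^*$ is $\{|\lambda|<r\}$ or $\{|\lambda|\le r\}$.*
- (d) *The approximate point spectrum $\sigma_{ap}(T)$ is $\{\rho\le|\lambda|\le R\}$.*
- (e) *The essential spectrum $\sigma_e(T)$ is the same shell. If $\delta_k-\delta_{k-1}\to0$, then $\rho=\liminf\delta_k$ and $R=\limsup\delta_k$.*

This is [CY, Theorem 3.4], except that $\sigma_e(T)$ is computed there only when $\delta_k-\delta_{k-1}\to0$. That case is due to [GHX, Theorem 4.5]. Question 3.10 of [CY] asks for $\sigma_e(T)$ in general, and whether it is always connected. Part (e) answers both questions, and I know of no earlier answer. Our proof avoids the Shilov idempotent theorem, the joint spectral radius formula and the Calkin algebra, all of which are used in [CY].

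No result of [CY] or [GHX] is used below.

## 2. Proof of Theorem 1 and the cut-off

### The identity

Put $a_k=\delta_k^2/(k+m)$. By (1), for $|\alpha|=k$,

$$
\|z_jz^\alpha\|^2=a_k(\alpha_j+1)\|z^\alpha\|^2. \tag{3}
$$

Hence $T_j^*=a_k\partial_j$ on $H_{k+1}$, and $T_j^*1=0$.

Define $S_j=T_j/\delta_k$ on $H_k$. The $S_j$ commute, and (3) gives

$$
\sum_jS_j^*S_j=I .
$$

In particular they are bounded. (They form a copy of the Szegő shift.)

Write $C_{jl}=[T_j^*,T_l]$. On $H_k$ with $k\ge1$ we have

$$
S_lS_j^*=\frac{z_l\partial_j}{k+m-1},\qquad
C_{jl}=a_k\partial_jz_l-a_{k-1}z_l\partial_j
=\mathbf 1_{j=l}\,a_k+(a_k-a_{k-1})z_l\partial_j .
$$

Since $(k+m-1)(a_k-a_{k-1})=\delta_k^2-\delta_{k-1}^2-a_k$, it follows that

$$
\boxed{\,C_{jl}=\mathbf 1_{j=l}\,A+S_lS_j^*\,(D-A).\,} \tag{4}
$$

This also holds on $H_0$, where $S_j^*$ vanishes.

Identity (4) is an operator form of the matrix entries computed in [CY]. For the Drury–Arveson shift it is Arveson's commutation relation [A, Proposition 5.3].

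### Proof of Theorem 1

(c)⇒(b) is immediate from (4), and (b)⇒(a) is trivial.

(a)⇒(b). Since $T$ is spherical, every linear combination $X$ of the $T_j$ is unitarily equivalent to a scalar multiple of $T_1$. So $[X^*,X]\in\mathcal J$. By polarization,

$$
4C_{jl}=\sum_{\omega^4=1}\omega\,[(T_l+\omega T_j)^*,\,T_l+\omega T_j]\in\mathcal J .
$$

(b)⇒(c). Given $l$, choose $j\ne l$. Since $S_j$ and $S_l$ commute, (4) gives

$$
S_lC_{jj}-S_jC_{jl}=S_lA .
$$

Thus $S_lA\in\mathcal J$ for every $l$, and so $A=\sum_lS_l^*S_lA\in\mathcal J$.

Next, (4) and Euler's identity $\sum_jz_j\partial_j=k$ on $H_k$ give

$$
\operatorname{diag}\Big(\frac{k}{k+m-1}\Big)(D-A)=\sum_jC_{jj}-mA\in\mathcal J .
$$

The first factor is invertible on $H_0^\perp$. Hence $(I-P)(D-A)\in\mathcal J$, where $P$ is the projection onto $H_0$. Also $P=PA/a_0\in\mathcal J$. Therefore $D\in\mathcal J$.

Finally, $\operatorname{diag}(x_k)\in\mathcal S_p$ if and only if $\sum_k\nu_k|x_k|^p<\infty$. As $\nu_k\sim k^{m-1}/(m-1)!$, this gives (2). Likewise, $\operatorname{diag}(x_k)$ is compact if and only if $x_k\to0$, which is automatic for $A$. ∎

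### Proof of Corollary 2

Since $\mathcal S_p\subset\mathcal S_m$, condition (2) holds with $p=m$. Put $\tau_k=\delta_k^2$ and $\mu_k=\max(\tau_k,\tau_{k-1})$. The mean value theorem and the AM–GM inequality give

$$
|\tau_k^m-\tau_{k-1}^m|
\le m\mu_k^{m-1}|\tau_k-\tau_{k-1}|
\le(m-1)\frac{\mu_k^m}{k}+k^{m-1}|\tau_k-\tau_{k-1}|^m .
$$

The right side is summable by (2), so $\tau_k^m$ converges. The limit is $0$ because $\sum_k\tau_k^m/k<\infty$. Hence $T_j=S_j\operatorname{diag}(\delta_k)$ is compact. ∎

## 3. Proof of Theorem 3

Consider any positive semidefinite inner product on $\mathbb C[z]$ that is invariant under $f\mapsto f\circ U$ for all unitary $U$. Invariance under diagonal unitaries makes distinct monomials orthogonal.

Put $\gamma_k=\|z_1^k\|$. For $v\in\mathbb R^m$, invariance gives $\|(v\cdot z)^k\|^2=\gamma_k^2|v|^{2k}$. Expanding both sides,

$$
\sum_{|\alpha|=k}\Big(\frac{k!}{\alpha!}\Big)^2\|z^\alpha\|^2v^{2\alpha}
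=\gamma_k^2\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,v^{2\alpha}.
$$

Comparing coefficients, we obtain

$$
\|z^\alpha\|^2=\gamma_k^2\,\frac{\alpha!}{k!},\qquad k=|\alpha|. \tag{5}
$$

(a) For a multi-shift, $\bigcap_j\ker T_j^*$ is spanned by the cyclic vector $1$.

Conversely, let $T$ be spherical, with $\bigcap_j\ker T_j^*=\mathbb Ce$ and $e$ cyclic. The tuples $T^*$ and $(UT)^*$ have the same joint kernel. So a unitary $\Gamma$ with $\Gamma T_j=(UT)_j\Gamma$ preserves $\mathbb Ce$, and we may normalize it so that $\Gamma e=e$. Then $\Gamma f(T)e=f(UT)e$ for every polynomial $f$.

The form $\langle f,g\rangle=\langle f(T)e,g(T)e\rangle$ is therefore invariant, and (5) applies. If some $\gamma_k$ were $0$, then $T^\alpha e=0$ for all $|\alpha|\ge k$, and the space would be finite-dimensional. So every $\gamma_k$ is positive, and $f\mapsto f(T)e$ extends to a unitary that intertwines a multi-shift with $T$.

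(b) For a spherical multi-shift, the preceding argument with $e=1$ gives (5). This is (1) with $b_k=\gamma_k\sqrt{\nu_k}$.

Now apply (5) to $L^2$ of the sphere, where

$$
1=\int|z|^{2k}=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\|z^\alpha\|_{L^2}^2=\nu_k\|z_1^k\|_{L^2}^2 .
$$

It follows that (1) is equivalent to $\|f\|^2=\sum_kb_k^2\|f_k\|_{L^2}^2$. For such a norm, $f\mapsto f\circ U$ is a unitary that intertwines $T$ with $UT$. The weights are read off from (3). ∎

## 4. Proof of Theorem 4

### Conventions

The Koszul complex of $T-\lambda$ consists of the $q$-forms $\sum_{|J|=q}f_J\,dz_J$, with $f_J\in H$ and $0\le q\le m$. Its differential $\kappa$ is contraction with the vector field $\sum_j(z_j-\lambda_j)\partial_j$. By definition, $\lambda\notin\sigma(T)$ if the complex is exact, and $\lambda\notin\sigma_e(T)$ if its homology is finite-dimensional. Also, $\lambda\notin\sigma_{ap}(T)$ if the map $f\mapsto((T_j-\lambda_j)f)_j$ is bounded below. Up to signs, this map is $\kappa$ on $m$-forms.

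We use the standard fact that the approximate point spectrum of a commuting tuple is closed and nonempty [B].

The map $\kappa$ is injective on $m$-forms, because formal power series have no zero divisors. If $\lambda\notin\sigma_e(T)$, its range has finite codimension in a closed subspace and is therefore closed. The map is then bounded below. Thus

$$
\sigma_{ap}(T)\subset\sigma_e(T)\subset\sigma(T). \tag{6}
$$

These three sets are invariant under unitary matrices, since $UT$ is unitarily equivalent to $T$ and a linear change of coordinates gives an isomorphic complex. To test membership in them, we may therefore take $\lambda=(t,0,\dots,0)$ with $t\ge0$.

As before, let $\gamma_k=\|z_1^k\|=b_k/\sqrt{\nu_k}$. Since $1\le\nu_{k+n}/\nu_k\le\nu_n$ and $\nu_n^{1/n}\to1$, replacing $b$ by $\gamma$ does not change $\rho$, $r$ or $R$.

### Proof of (b) and (c)

A vector $g$ satisfies $T_j^*g=\bar\lambda_jg$ for all $j$ if and only if $\langle z^\alpha,g\rangle=\lambda^\alpha\langle1,g\rangle$ for all $\alpha$. By (5), a nonzero such $g$ exists exactly when

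$$
\sum_\alpha\frac{|\lambda^\alpha|^2}{\|z^\alpha\|^2}=\sum_k\frac{|\lambda|^{2k}}{\gamma_k^2}<\infty .
$$

The root test gives (c). By Cauchy–Schwarz, every series in $H$ converges absolutely for $|\lambda|<r$.

If $r<s<t$, then $\gamma_k\le s^k$ for infinitely many $k$. The sum of $(z_1/t)^k$ over those $k$ belongs to $H$ and diverges at $(t,0,\dots,0)$. This proves (b).

### Proof of (d) and (a)

*The case $t>R$.* By (3), $\|T_1^n\|\le\sup_kb_{k+n}/b_k$. So $T_1-t$ is invertible, and $(T_1-t)^{-1}dz_1\wedge$ is a contracting homotopy for the complex. Hence $\lambda\notin\sigma(T)$.

*The case $t<\rho$.* Iterating (3) gives

$$
\sum_{j_1,\dots,j_n}\|T_{j_1}\cdots T_{j_n}f\|^2=\sum_k\Big(\frac{b_{k+n}}{b_k}\Big)^2\|f_k\|^2 .
$$

Along a sequence of unit approximate eigenvectors for $\lambda$, the left side would tend to $t^{2n}$. This would give $t^n\ge\inf_kb_{k+n}/b_k$ for all $n$, and so $t\ge\rho$. Hence $\lambda\notin\sigma_{ap}(T)$.

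*The case $\rho<t<R$.* Suppose that $\lambda\notin\sigma_{ap}(T)$. For $j\ge2$ we have $\|z_jz_1^k\|^2=a_k\gamma_k^2$, and $a_k\to0$. So $T_1-t$ alone is bounded below on $z_1^N\mathbb C[z_1]$ for some $N$.

We test this on the telescoping sums of Ridge [Ri], which are also used in [CY]:

$$
(z_1-t)\sum_{k=n}^{n'-1}(z_1/t)^k=t\big((z_1/t)^{n'}-(z_1/t)^n\big).
$$

With $u_k=\gamma_k/t^k$, we obtain a constant $C$ such that

$$
u_k\le C(u_n+u_{n'})\qquad(N\le n\le k\le n').
$$

Since $u_0,\dots,u_N$ are finitely many positive numbers, we may enlarge $C$ and take $N=0$.

- If $\liminf_{n'}u_{n'}=0$, then $u_k\le Cu_n$ for all $n\le k$. This gives $R\le t$.
- Otherwise $\inf_{n'}u_{n'}>0$. Taking $n=0$ yields $u_k\le C'u_{n'}$ for all $k\le n'$. This gives $t\le\rho$.

Both conclusions contradict $\rho<t<R$. So $\lambda\in\sigma_{ap}(T)$.

If $\rho<R$, the three cases prove (d), because $\sigma_{ap}(T)$ is closed. If $\rho=R$, then $\sigma_{ap}(T)$ is a nonempty unitarily invariant subset of $\{|\lambda|=R\}$, so it is that whole set.

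For $|\lambda|<\rho\le r$, the eigenvector $g$ found above is orthogonal to the range of every $T_j-\lambda_j$. So $\lambda\in\sigma(T)$. Together with (d), (6) and the case $t>R$, this proves (a).

### Proof of (e)

To identify $\sigma_e(T)$, by (6) it remains to show that $\lambda\notin\sigma_e(T)$ when $t<\rho$. We use the homotopy from the Poincaré lemma. In degree $0$ it is Leibenzon's solution of Gleason's problem; see [Ru, §6.6].

Let $d$ be the exterior derivative and $E=\sum_jz_j\partial_j$. By Cartan's formula, $L=\kappa d+d\kappa$ acts on the coefficients of polynomial $q$-forms as $E+q-t\partial_1$. For $q\ge1$ we can write this as

$$
L=(E+q)(I-tG_1),\qquad G_j=(E+q)^{-1}\partial_j .
$$

This is invertible on polynomials, because $G_1$ lowers the degree.

Put $h=L^{-1}d$. Since $\kappa^2=0$, the operators $L$ and $\kappa$ commute. Therefore

$$
\kappa h+h\kappa=I\qquad\text{on polynomial $q$-forms with } q\ge1. \tag{7}
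$$

For a polynomial $f$, write $f-f(\lambda)=\kappa\omega$ with $\omega$ a polynomial $1$-form. Since $h$ annihilates constants, (7) gives

$$
\kappa hf=\kappa h\kappa\omega=\kappa\omega=f-f(\lambda). \tag{8}
$$

We claim that $h$ is bounded. Its nonzero matrix entries are $\pm(I-tG_1)^{-1}G_j$. By (5), for $|\alpha|=k+1$,

$$
\|\partial_jz^\alpha\|^2=\alpha_j(k+1)\,\frac{\gamma_k^2}{\gamma_{k+1}^2}\,\|z^\alpha\|^2 .
$$

So $G_j:H_{k+1}\to H_k$ has norm at most $\gamma_k/\gamma_{k+1}\le\sqrt m/\delta_k$. Because $(\delta_k)$ is bounded, $\rho>0$ forces $\inf_k\delta_k>0$. Hence each $G_j$ is bounded. Moreover, $\|G_1^n\|\le\sup_k\gamma_k/\gamma_{k+n}$, so $tG_1$ has spectral radius at most $t/\rho<1$. The Neumann series proves the claim.

By continuity, (7) shows that the complex is exact in every degree $q\ge1$. Likewise, (8) shows that $I-\kappa h$ maps $H$ into the constants, so the homology in degree $0$ has dimension at most one. Thus $\lambda\notin\sigma_e(T)$.

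For the last assertion of (e), note that $b_{k+n}/b_k=\delta_k\cdots\delta_{k+n-1}$. This always gives

$$
\liminf\delta_k\le\rho\le R\le\limsup\delta_k .
$$

Suppose that $\delta_k-\delta_{k-1}\to0$, and that $\delta_k\to s$ along a subsequence. For each fixed $n$, we then have $b_{k+n}/b_k\to s^n$ along that subsequence. Hence $\rho\le s\le R$. Taking $s=\liminf\delta_k$ and $s=\limsup\delta_k$ completes the proof. ∎
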